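\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\MR}{\mathcal{MR}}
\DeclareMathOperator{\mres}{mres}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newcommand{\theoremname}{Theorem}
\newtheorem{namedTheorem}[subsection]{\theoremname}
\newenvironment{named}[1]{\renewcommand\theoremname{#1}\begin{namedTheorem}}{\end{namedTheorem}}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title{Short proofs of theorems of Ax-Kochen and Er{\v{s}}ov}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the Ax-Kochen Theorem on $p$-adic forms from Hensel's Lemma for a simple root and Chevalley's Theorem on finite fields. The essential step is one induction on the size of a finite set of polynomials in one variable. The same step proves Denef's theorems on tameness and on transfer of surjectivity, the Ax-Kochen-Er{\v{s}}ov Transfer Principle, and Basarab's elimination of quantifiers.
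\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short elementary proof of the following theorem of Ax and Kochen \cite{AK}, and of the related results that Denef proves geometrically in \cite{Denef}.

\begin{theorem} \textbf{\emph{Ax-Kochen's Theorem.}} \label{ThmForms}
Let $d \geq 1$. There is an integer $N$, depending only on $d$, such that for all primes $p>N$ every form of degree $d$ over $\Z_p$ in more than $d^2$ variables has a nontrivial zero over $\Z_p$.
\end{theorem}

Over $\F_p[[t]]$ the conclusion holds for every $p$, by a counting argument that we recall in Lemma \ref{LemLang}. The difficulty is to pass from $\F_p[[t]]$ to $\Z_p$. Denef does so by means of the next theorem.

\begin{theorem} \textbf{\emph{Transfer of surjectivity.}} \label{ThmSurj}
Let $\pi: X \to Y$ be a morphism of schemes of finite type over $\Z$. For all but finitely many primes $p$, the maps $X(\Z_p) \to Y(\Z_p)$ and $X(\F_p[[t]]) \to Y(\F_p[[t]])$ are either both surjective or both not surjective.
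\end{theorem}

The original route was the following principle of Ax-Kochen \cite{AK} and Er{\v{s}}ov \cite{Ershov}.

\begin{theorem} \textbf{\emph{Transfer Principle.}} \label{ThmAKE}
A sentence in the first-order language of rings has the same truth value in $\Z_p$ and in $\F_p[[t]]$, for all but finitely many primes $p$.
\end{theorem}

Each of these theorems follows in a few lines from the Extension Theorem \ref{ThmExt}, which in turn reduces at once to a problem in one variable. We are given a finite set of polynomials and a point of one ring, and we want a point of the other ring at which the values of the polynomials have the same leading terms. We close the set under derivatives and remainders, remove a polynomial $f$ of largest degree, and use induction. At a root of one of the remaining polynomials, the value of $f$ is read off from a remainder. Any other point is reached by Taylor expansion around the nearest such root. In this expansion only $f$ can suffer cancellation, and only to first order, so Hensel's Lemma lets us prescribe its value.

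The earlier proofs are of three kinds. The model theoretic ones combine ultraproducts or saturated models with the theory of henselizations and immediate extensions; see \cite{vdD}, or \cite{Anscombe} for a recent survey. The geometric ones \cite{Denef,DenefCT} rest on weak toroidalization of morphisms and resolution of singularities. The elementary ones go back to Cohen \cite{Cohen}, and were developed by Weispfenning \cite{Weispfenning}, Pas \cite{Pas} and Flenner \cite{Flenner}. These are the closest to ours. They construct a procedure for eliminating quantifiers. Flenner, for instance, cuts the line by a double induction into pieces on which leading terms can be computed, and then gives a separate elimination argument, starting from a test for the intersection of balls. Our proof of Theorem \ref{ThmForms} needs no such decomposition, and never has to describe a root or the relative position of two roots. It transfers one point at a time, and the induction hypothesis itself transfers the centre of the Taylor expansion. It uses no formulas, no field extensions and no algebraic geometry.

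The ingredients taken separately are known. Multiplicative residues come from Basarab \cite{Basarab}, and we use them in the notation of \cite{Denef}. The fact that cancellation occurs only near a root of a derivative (Lemma \ref{LemHensel}) belongs to Cohen's method, and is explicit in \cite[\S 3.1]{Flenner}. Expansion around a nearest root is familiar from the same circle of ideas; compare \cite[\S\S 2.3--2.4]{Halupczok}. Closed sets of polynomials, and the induction on them, are taken from Muchnik's proof of the Tarski-Seidenberg Theorem \cite{MO}, a variant of the Cohen-H\"ormander proof \cite[Appendix A]{Hormander}. Alonso and Lombardi \cite{AL} adapted the latter to real closed valued fields. The statement of the Extension Theorem combines Denef's Tameness Theorem with his lemma on transfer of residues, and section \ref{SecSurj} follows his way of using them. Our contribution is the proof of Lemma \ref{LemKey}. It shows that Muchnik's induction works in henselian valuation rings, with multiplicative residues in place of signs, and that nothing has to replace the ordering of the roots. As far as we know this argument is new.

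Sections \ref{SecRes}, \ref{SecHensel} and \ref{SecClosed} contain the preliminaries, and section \ref{SecExt} the Extension Theorem. The proof of Theorem \ref{ThmForms} ends in section \ref{SecForms}. The remaining two sections are not needed for it. Section \ref{SecSurj} proves Theorem \ref{ThmSurj} and the Tameness Theorem, and section \ref{SecQE} proves Theorem \ref{ThmAKE} and Basarab's Theorem.

\subsection{Terminology and notation}
Rings are commutative with $1$. For a valuation ring $A$ we write $v$ for the valuation, $\frm_A$ for the maximal ideal, and a bar for reduction modulo $\frm_A$. We call $A$ \emph{$N$-good} if $N!$ is a unit in $A$, that is, if the residue characteristic is zero or exceeds $N$. The ring $A$ is \emph{henselian} if, for every $P \in A[T]$, each simple root of $\bar P$ in $A/\frm_A$ lifts to a root of $P$ in $A$.

We use two classical results without proof. Hensel's Lemma says that $\Z_p$ and $\F_p[[t]]$ are henselian. Chevalley's Theorem \cite{Chevalley} says that $r$ forms of degree $d \geq 1$ over $\F_p$, in more than $rd$ variables, have a nontrivial common zero over $\F_p$.

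\section{Multiplicative residues} \label{SecRes}

Let $A$ be a valuation ring. The \emph{multiplicative residue} of $a \in A$ is $\mres(a) = a(1+\frm_A)$. These sets form a multiplicative monoid $\MR(A)$, which maps to the residue field by $\mres(a) \mapsto \bar a$.

\begin{definition}
A \emph{matched pair} $(A,B)$ consists of two henselian valuation rings with the same residue field $k$, and an isomorphism of monoids $\tau: \MR(A) \to \MR(B)$ commuting with the maps to $k$. Elements $a \in A$ and $b \in B$ \emph{match}, written $a \sim b$, if $\tau(\mres(a)) = \mres(b)$. Two polynomials match if they do so coefficient by coefficient. Two homomorphisms $\alpha$ and $\beta$, with values in $A$ and $B$, \emph{match on} a set $E$ if $\alpha(e) \sim \beta(e)$ for all $e \in E$.
\end{definition}

The roles of $A$ and $B$ are symmetric. The main example is the pair formed by $\Z_p$ and $\F_p[[t]]$, where $0 \sim 0$, and $up^n \sim wt^n$ for units $u,w$ with $\bar u = \bar w$. Another example is $A=B$, with $\tau$ the identity.

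Every element of $A$ matches some element of $B$, and $0$ matches only $0$. Matching elements have the same image in $k$, and products of matching elements match. We also need the following two rules.
\begin{enumerate}
\item[(M1)] If $\bar a = \bar b \neq 0$, then $a \sim b$.
\item[(M2)] If $m \sim \tilde m$, $m \neq 0$ and $ma \sim b$, then $\tilde m$ divides $b$ and $a \sim b/\tilde m$.
\end{enumerate}
To check them, choose $\tilde a \in B$ with $a \sim \tilde a$. Then $b \in \tilde a(1+\frm_B)$ in the first case, and $b \in \tilde m \tilde a (1+\frm_B)$ in the second.

\section{Hensel's Lemma for matching polynomials} \label{SecHensel}

Let $(A,B)$ be a matched pair. Write a nonzero $P \in A[T]$ as $P = mP^\circ$, where $m=m(P)$ is its first coefficient of least valuation. Then $P^\circ \in A[T]$ has nonzero reduction. Let $\mu(P) \geq 0$ be the order of vanishing of this reduction at $T=1$.

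\begin{lemma} \label{LemHensel}
Let $P \in A[T]$ and $Q \in B[T]$ be nonzero matching polynomials, and put $\mu = \mu(P)$.
\begin{enumerate}
\item[(a)] If $\mu = 0$, then $P(1) \sim Q(u)$ for every $u \in 1+\frm_B$.
\item[(b)] If $\mu = 1$, then $P(1) \sim Q(u)$ for some $u \in 1+\frm_B$.
\item[(c)] If $\mu \geq 1$ and $\mu! \neq 0$ in $k$, then the derivative $P^{(\mu-1)}$ is nonzero and has a root in $1+\frm_A$.
\end{enumerate}
\end{lemma}

\emph{Proof}. By (M2) we may divide $P$ by $m(P)$, and $Q$ by its corresponding coefficient. So assume that $P=P^\circ$, whence $\bar P = \bar Q \neq 0$. Now (a) is (M1). For (b), choose $w \in B$ with $P(1) \sim w$. Then $\bar w = 0$, so the reduction of $Q-w$ has a simple root at $1$. Lift it to a root $u$ of $Q-w$. For (c), note that $1$ is a simple root of $\bar P^{(\mu-1)}$, and lift it. $\square$

\section{Closed sets of polynomials} \label{SecClosed}

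Let $R$ be a ring, and let $g \in R[z]$ have degree $j \geq 1$ and leading coefficient $\ell$. For any $f \in R[z]$, long division gives an identity
\begin{equation} \label{EqDiv}
\ell^e f = qg + r, \qquad e \geq 0, \quad q,r \in R[z], \quad \deg r < j.
\end{equation}
We call any such $r$ a \emph{remainder} of $f$ by $g$.

\begin{definition}
A finite set $F \subset R[z]$ is \emph{closed} if, for each $g \in F$ of degree $j \geq 1$ with leading coefficient $\ell$, it contains
\begin{enumerate}
\item[(i)] the coefficients of $g$, the derivatives $g', g'', \dots$, and $g - \ell z^j$;
\item[(ii)] a remainder of $f$ by $g$, for each $f \in F$ of degree at least $j$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{LemClosed}
Every finite subset of $R[z]$ lies in a closed set. A closed set stays closed when a nonconstant member of largest degree is removed.
\end{lemma}

\emph{Proof}. The polynomials required in (i) and (ii) have degree less than $j$. This gives the second assertion. For the first, let $j$ descend from the largest degree present to $1$, and at stage $j$ adjoin the finitely many polynomials required by the members $g$ of degree $j$. From that stage on no member of degree $\geq j$ is added, so these requirements remain fulfilled. $\square$

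\section{The Extension Theorem} \label{SecExt}

\begin{named}{Extension Theorem} \label{ThmExt}
Let $S$ be a finitely presented algebra over a ring $R$, and let $F \subset S$ be finite. There are a finite set $E \subset R$ and a positive integer $N$ with the following property. Let $(A,B)$ be an $N$-good matched pair, and let $\alpha: S \to A$ and $\beta: R \to B$ be homomorphisms that match on $E$. Then $\beta$ extends to a homomorphism $S \to B$ that matches $\alpha$ on $F$.
\end{named}

All the work is in the next lemma. Given $\alpha: R \to A$ and $g \in R[z]$, we write $g_\alpha \in A[z]$ for the result of applying $\alpha$ to the coefficients of $g$.

\begin{lemma} \textbf{\emph{One variable.}} \label{LemKey}
Let $F \subset R[z]$ be a closed set of polynomials of degree at most $N$, and let $(A,B)$ be an $N$-good matched pair. Suppose that $\alpha: R \to A$ and $\beta: R \to B$ match on $F \cap R$. Then for each $a \in A$ there is $b \in B$ with $g_\alpha(a) \sim g_\beta(b)$ for all $g \in F$.
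\end{lemma}

\subsection{Proof of Lemma \ref{LemKey}} \label{ProofKey}
Call such a $b$ an \emph{$F$-partner} of $a$. We use induction on the size of $F$. If $F \subset R$, any $b$ will do. Otherwise take $f \in F$ of largest degree. The lemma then holds for the closed set $G = F \setminus \{f\}$. Let $C$ be the finite set consisting of $0$ and the roots in $A$ of those $g_\alpha$, $g \in G$, that are not the zero polynomial.

\subsubsection{Points of $C$.} \label{StepRoots}
We show that every $c \in C$ has an $F$-partner $\tilde c$. For $c=0$ take $\tilde c = 0$; this works because $F$ contains the constant terms of its members. For $c \neq 0$, choose $g \in G$ of least degree $j$ with $g_\alpha \neq 0$ and $g_\alpha(c)=0$. Then $j \geq 1$. The leading coefficient $\ell$ of $g$ has $\alpha(\ell) \neq 0$, since otherwise $g - \ell z^j$ could replace $g$. As $F$ is closed, we have an identity \eqref{EqDiv} with $r \in G$.

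By induction $c$ has a $G$-partner $\tilde c$. In particular $g_\beta(\tilde c)=0$, so
$$
\alpha(\ell)^e f_\alpha(c) = r_\alpha(c) \;\sim\; r_\beta(\tilde c) = \beta(\ell)^e f_\beta(\tilde c).
$$
Since $\alpha(\ell) \sim \beta(\ell)$, rule (M2) gives $f_\alpha(c) \sim f_\beta(\tilde c)$. Thus $\tilde c$ is an $F$-partner of $c$.

\subsubsection{Expansion around a nearest point of $C$.} \label{StepTaylor}
Now let $a \notin C$. Choose $c \in C$ with $v(a-c)$ largest, and put $h = a-c \neq 0$. Take an $F$-partner $\tilde c$ of $c$, and $\tilde h \in B$ with $h \sim \tilde h$. For $g \in F$ put
$$
P_g(T) = g_\alpha(c+hT), \qquad Q_g(T) = g_\beta(\tilde c + \tilde h T).
$$
For $i \leq \deg g$, their coefficients of $T^i$ are $g^{(i)}_\alpha(c)\,h^i/i!$ and $g^{(i)}_\beta(\tilde c)\,\tilde h^i/i!$. Here $g^{(i)} \in F$, and $1/i! \sim 1/i!$ by (M1). Hence $P_g$ and $Q_g$ match.

We claim that, whenever $P_g \neq 0$,
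\begin{equation} \label{EqMu}
\mu(P_g) = 0 \ \text{ if } g \in G, \qquad \mu(P_g) \leq 1 \ \text{ if } g = f.
\end{equation}
Suppose that $\mu = \mu(P_g) \geq 1$. As $\mu \leq N$, Lemma \ref{LemHensel}(c) shows that $g_\alpha^{(\mu-1)}$ is nonzero and has a root $c+hw$ with $w \in 1+\frm_A$. This root differs from $a$ by $h(1-w)$, whose valuation exceeds $v(h)$. So it is not in $C$, and therefore $g^{(\mu-1)} \notin G$. Hence $g^{(\mu-1)} = f$. Since $f$ has largest degree in $F$, this forces $\mu = 1$ and $g=f$, as claimed.

\subsubsection{Conclusion.}
By \eqref{EqMu} and Lemma \ref{LemHensel}(a),(b), there is $u \in 1+\frm_B$ with $P_f(1) \sim Q_f(u)$. By \eqref{EqMu} and Lemma \ref{LemHensel}(a), the same $u$ satisfies $P_g(1) \sim Q_g(u)$ for all $g \in G$. (If $P_g=0$ for some $g \in F$, then $Q_g=0$, and $g$ imposes no condition on $u$.) Since $P_g(1) = g_\alpha(a)$, the element $b = \tilde c + \tilde h u$ is an $F$-partner of $a$. $\square$

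\subsection{Proof of the Extension Theorem}
If $S = R[z]$, enlarge $F$ to a closed set, let $N$ bound its degrees, put $E = F \cap R$, and apply Lemma \ref{LemKey} to $a = \alpha(z)$. If $S = R/(r_1, \dots, r_m)$, let $E$ consist of the $r_i$ and of representatives of the elements of $F$. This suffices because $0$ matches only $0$. Finally, the theorem for $R \to S'$ and for $S' \to S$ implies the theorem for $R \to S$: from $F$ obtain a finite subset of $S'$, from this obtain $E$, and take the larger of the two integers. Every finitely presented algebra is reached by finitely many steps of the two kinds just treated. $\square$

\begin{corollary} \textbf{\emph{Transfer of residues.}} \label{CorRes}
Let $S$ be a finitely generated ring, and let $F \subset S$ be finite. There is an $N$ such that, for every $N$-good matched pair, each homomorphism from $S$ to one of the two rings is matched on $F$ by a homomorphism from $S$ to the other.
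\end{corollary}

\emph{Proof}. Apply Theorem \ref{ThmExt} with $R = \Z$, and increase $N$ so that $|e| \leq N$ for all $e \in E$. By (M1), the homomorphisms from $\Z$ to the two rings then match on $E$. $\square$

\section{Forms in many variables} \label{SecForms}

The next lemma is due to Lang \cite{Lang}. We include the standard proof.

\begin{lemma} \label{LemLang}
A form $\Phi$ of degree $d$ over $\F_p[[t]]$ in $n>d^2$ variables has a nontrivial zero over $\F_p[[t]]$.
\end{lemma}

\emph{Proof}. The vectors in $\F_p[[t]]^n$ with a unit coordinate form a compact set. So it suffices to find, for each $m \geq 1$, such a vector $y$ with $\Phi(y) \equiv 0 \bmod t^m$. For this we may assume that the coefficients of $\Phi$ are polynomials of degree less than $m$. Put $s = dm+1$, and let $y_1, \dots, y_n \in \F_p[t]$ be unknown polynomials of degree less than $s$. The equation $\Phi(y)=0$ amounts to the vanishing of at most $ds+m$ forms of degree $d$ over $\F_p$ in $ns$ unknowns. Since $ns > d(ds+m)$, Chevalley's Theorem gives a solution $y \neq 0$. Divide it by the largest possible power of $t$. $\square$

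\subsection{Proof of Theorem \ref{ThmForms}}
Setting surplus variables equal to zero, we may assume that there are $n = d^2+1$ of them. Let $\Phi \in S = R[z_1, \dots, z_n]$ be the generic form of degree $d$, where $R$ is the polynomial ring over $\Z$ in the coefficients of $\Phi$. Apply Theorem \ref{ThmExt} to $F = \{\Phi, z_1, \dots, z_n\}$, obtaining $E \subset R$. Then apply Corollary \ref{CorRes} to $E \subset R$. Let $p$ exceed both resulting integers, which depend only on $d$.

A form over $\Z_p$ is given by a homomorphism $\beta: R \to \Z_p$. Choose $\alpha: R \to \F_p[[t]]$ matching $\beta$ on $E$. By Lemma \ref{LemLang}, we can extend $\alpha$ to $S$ so that $\alpha(\Phi)=0$ and $\alpha(z_i) \neq 0$ for some $i$. By Theorem \ref{ThmExt}, we can extend $\beta$ to $S$ so that it matches $\alpha$ on $F$. Then $\beta(\Phi) = 0$ and $\beta(z_i) \neq 0$. So $(\beta(z_1), \dots, \beta(z_n))$ is a nontrivial zero of the given form. $\square$

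\section{Transfer of surjectivity and tameness} \label{SecSurj}

Recall that a point of a scheme with values in a local ring lies in an open subscheme as soon as its reduction does.

\subsection{Proof of Theorem \ref{ThmSurj}}
Surjectivity can be tested over the members of a finite affine open cover of $Y$, so let $Y = \Spec R$. Cover $X$ by finitely many affine opens $\Spec S_i$. Let $E \subset R$ be the union of the sets that Theorem \ref{ThmExt} gives for the algebras $S_i$, with $F$ empty. Let $p$ be large, and let $A,B$ be $\Z_p$ and $\F_p[[t]]$ in either order. Suppose that $X(A) \to Y(A)$ is surjective, and let $\beta \in Y(B)$. By Corollary \ref{CorRes}, some $\alpha \in Y(A)$ matches $\beta$ on $E$. By hypothesis $\alpha$ extends to some $S_i$. By Theorem \ref{ThmExt}, so does $\beta$. $\square$

\medskip
We turn to the central result of \cite{Denef}. Let $X$ be an integral scheme and $A$ a valuation ring. A rational function on $X$ is \emph{defined at} $a \in X(A)$ if it is regular at the image of the generic point of $\Spec A$. Two points $a, a_0 \in X(A)$ have the \emph{same residues} for a list of rational functions if they agree modulo $\frm_A$, and each function $x$ of the list is either defined at neither point, or defined at both with $x(a) \in x(a_0)(1+\frm_A)$.

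\begin{named}{Denef's Tameness Theorem}
Let $\Lambda$ be a noetherian domain of characteristic zero, and $\pi: X \to Y$ a morphism of integral separated schemes of finite type over $\Lambda$. For each finite list $\mathbf{x}$ of rational functions on $X$ there are a finite list $\mathbf{y}$ of rational functions on $Y$ and a nonzero $\Delta \in \Lambda$ with the following property. Let $A$ be a henselian valuation ring that is a $\Lambda[\Delta^{-1}]$-algebra, let $a_0 \in X(A)$, and let $b \in Y(A)$ have the same residues as $\pi(a_0)$ for $\mathbf{y}$. Then $b = \pi(a)$ for some $a \in X(A)$ having the same residues as $a_0$ for $\mathbf{x}$.
\end{named}

\emph{Proof}. Cover $X$ by finitely many nonempty affine opens $\Spec S$, each mapping into an affine open $\Spec R$ of $Y$. For each such chart and each $x$ in $\mathbf{x}$, choose finitely many generators $q$ of the ideal $\{q \in S : qx \in S\}$. Then $x$ is defined at a point $a: S \to A$ exactly when $q(a) \neq 0$ for one of them, and in that case $x(a) = (qx)(a)/q(a)$. Let $F$ consist of all these $q$ and $qx$, and of finitely many generators of the $\Lambda$-algebra $S$. In the matched pair $(A,A)$, two points of the chart that match on $F$ have the same residues for $\mathbf{x}$.

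Theorem \ref{ThmExt} gives a set $E \subset R$ and an integer for each chart. Let $\mathbf{y}$ list the elements of all the sets $E$, and put $\Delta = N!$, where $N$ is the largest of the integers. The point $a_0$ lies in some chart $\Spec S$. Then $\pi(a_0)$ and $b$ lie in the corresponding $\Spec R$ and match on $E$. So $b$ extends to a homomorphism $a: S \to A$ matching $a_0$ on $F$. $\square$

\section{Elimination of quantifiers} \label{SecQE}

\subsection{Proof of Theorem \ref{ThmAKE}}
Let $\varphi$ be a formula in the language of rings, with free variables among $x = (x_1, \dots, x_n)$. We claim that there are a finite set $F \subset \Z[x]$ and an integer $N$ with the following property. If $(A,B)$ is an $N$-good matched pair, and $a \in A^n$, $b \in B^n$ satisfy $g(a) \sim g(b)$ for all $g \in F$, then $\varphi(a)$ holds in $A$ exactly when $\varphi(b)$ holds in $B$.

For an equation $g=0$ take $F = \{g\}$. For a Boolean combination take the union of the sets and the largest of the integers. For $\exists z\, \psi(x,z)$, apply Theorem \ref{ThmExt} to $\Z[x] \to \Z[x,z]$ and the set attached to $\psi$. It turns a witness in either ring into a witness in the other. This proves the claim by induction on $\varphi$. For a sentence, $F$ is a finite set of integers, and by (M1) each of them matches itself in the pair $(\Z_p, \F_p[[t]])$ once $p$ is large. $\square$

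\subsection{The language of multiplicative residues}
Identify the residue field $k$ of $A$ with the subset of $\MR(A)$ consisting of the units and $0$. As in \cite{Denef}, an \emph{$\MR$-formula} is a first-order formula about $\MR(A)$ in terms of $0$, $1$, multiplication, and the operation sending $(\xi,\eta)$ to $\bar\xi + \bar\eta \in k$. Such formulas can express divisibility, quotients, the map $\xi \mapsto \bar\xi$, and the arithmetic of $k$. A \emph{two-sorted formula} may in addition use variables and quantifiers over $A$, the ring operations of $A$, and the map $\mres$.

To eliminate quantifiers over $A$, we read the proof of Lemma \ref{LemKey} as a description of the set
$$
V_F = \{ (\mres(g_\alpha(a)))_{g \in F} : a \in A \} \subset \MR(A)^F.
$$

\begin{lemma} \label{LemDef}
Let $F \subset R[z]$ be a closed set of polynomials of degree at most $N$. There is one $\MR$-formula that defines $V_F$ from the parameters $\mres(\alpha(r))$, $r \in F \cap R$, for all $N$-good henselian valuation rings $A$ and all $\alpha: R \to A$.
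\end{lemma}

\emph{Proof}. We use the induction and the notation of \ref{ProofKey}, the case $F \subset R$ being clear. Let $W \subset V_F$ be the set of tuples arising from points of $C$. For each nonconstant $g \in G$ fix an identity \eqref{EqDiv} with $r \in G$. By the argument of \ref{StepRoots}, a tuple $\omega$ lies in $W$ exactly when either it is the tuple of multiplicative residues of the constant terms, or its restriction to $G$ lies in $V_G$ and, for some nonconstant $g \in G$,
$$
\omega_g = 0, \qquad \omega_\ell \neq 0, \qquad \omega_\ell^e\, \omega_f = \omega_r.
$$
So by induction $W$ is defined by a formula of the required kind.

For $c \in C$ and $h \in A \setminus \{0\}$ put $P_g = g_\alpha(c+hT)$. Call a tuple $\lambda$ \emph{admissible} for $(c,h)$ if for each $g \in F$ one of the following holds:
\begin{enumerate}
\item[(i)] $P_g = 0$ and $\lambda_g = 0$;
\item[(ii)] $P_g \neq 0$, condition \eqref{EqMu} holds for $g$, and $\lambda_g = \mres(m(P_g))\,\rho_g$ for some $\rho_g \in \MR(A)$ with the same image in $k$ as $P_g^\circ(1)$.
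\end{enumerate}
Let $\omega \in W$ be the tuple of $c$, and let $\eta = \mres(h)$. The coefficients of $P_g$ have multiplicative residues $\omega_{g^{(i)}}\eta^i/\mres(i!)$. Hence admissibility is expressed by an $\MR$-formula in $\omega$, $\eta$, $\lambda$. It remains to show that $V_F$ consists of $W$ and the tuples admissible for some $(c,h)$, for we can then quantify over $\omega \in W$ and $\eta \neq 0$.

By \ref{StepTaylor}, the tuple of a point $a \notin C$ is admissible for $(c,a-c)$, where $c$ is a nearest point of $C$. Conversely let $\lambda$ be admissible for $(c,h)$. If $P_f \neq 0$ and $\mu(P_f) = 1$, choose $w \in \frm_A$ with $\mres(w) = \rho_f$, and lift $1$ to a root $u \in 1+\frm_A$ of $P_f^\circ - w$. Otherwise put $u=1$. Whenever $\mu(P_g)=0$ we have $\mres(P_g^\circ(u)) = \rho_g$, by (M1). Thus $\lambda$ is the tuple of $c+hu$. $\square$

\begin{named}{Basarab's Theorem}
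Let $\varphi(x,\gamma)$ be a two-sorted formula, where the variables $x$ range over $A$ and the variables $\gamma$ over $\MR(A)$. There are an integer $N$, polynomials $g_1, \dots, g_m \in \Z[x]$, and an $\MR$-formula $\theta$, such that $\varphi(x,\gamma)$ is equivalent to
$$
\theta(\mres(g_1(x)), \dots, \mres(g_m(x)), \gamma)
$$
in all $N$-good henselian valuation rings.
\end{named}

\emph{Proof}. Atomic formulas can be put in this shape, since $g=0$ is equivalent to $\mres(g)=0$. The shape is preserved by Boolean operations and by quantifiers over $\MR(A)$. It remains to treat
$$
\exists z\; \psi\big((\mres(g(x,z)))_{g \in F}, \gamma\big),
$$
where $\psi$ is an $\MR$-formula and $F \subset \Z[x][z]$ is finite. By Lemma \ref{LemClosed} we may take $F$ closed. The formula says that $\psi(\lambda,\gamma)$ holds for some $\lambda \in V_F$, and Lemma \ref{LemDef}, with $R=\Z[x]$, puts this in the required shape. $\square$

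\end{document}
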